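\documentclass[a4paper,12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\addtokomafont{disposition}{\rmfamily}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{The largest point degrees\\ in intersecting families of subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

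\begin{abstract}
In 2026, Ma and Li asked how many points can have degree larger than $\gb{n-2}{k-2}$ in an intersecting family of $k$-subspaces of $\F_q^n$.
The Hilton--Milner family has $\gb{k+1}{1}$ such points.
This was known to be optimal for fixed $q$, large $k$ and $n>3k$, and the question was whether the range can be extended to $n\geq 2k+M_q$, or even to $n\geq 2k+1$.

In this article, we show that the Hilton--Milner family is optimal for every $q$ and all $n\geq\max(2k+1,54)$.
In the same range, we determine the maximum of the $i$-th largest degree for every $i$.
The statement fails for $n=2k\geq 6$, so the best additive threshold is $M_q=1$ for all $q$.
It also fails for $(n,k)=(7,3)$, so some lower bound on $n$ is necessary.
\end{abstract}

\section{Introduction}

In~\cite{EKR}, Erd\H{o}s, Ko and Rado determined the maximum size of an intersecting family of $k$-subsets of an $n$-set.
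The corresponding problem for vector spaces was solved by Hsieh~\cite{Hsieh} and by Frankl and Wilson~\cite{FranklWilson}.
Here a family $\cF$ of $k$-subspaces of $\F_q^n$ is \emph{intersecting} if any two of its members have a non-zero intersection.
For $n\geq 2k+1$, the largest such families are the \emph{point-pencils}, each consisting of all $k$-subspaces through a fixed point.%
\footnote{All dimensions are vector space dimensions. Points, lines and planes are the subspaces of dimension $1$, $2$ and $3$.}

The \emph{degree} of a point is the number of members of $\cF$ containing it.
We list the degrees of all points as $d_1(\cF)\geq d_2(\cF)\geq\ldots$.
In a point-pencil, every point except the center has degree $\gb{n-2}{k-2}$.
A point will be called \emph{high} if its degree is strictly larger than this number.

\subsection{Degree versions of the Erd\H{o}s--Ko--Rado theorem}

\paragraph{The set case.}
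For $n\geq 2k+1$, Huang and Zhao~\cite{HuangZhao} proved that the minimum degree of an intersecting family of $k$-sets is at most $\binom{n-2}{k-2}$.
Frankl and Wang~\cite{FranklWang} studied the $i$-th largest degree.
Huang and Rao~\cite{HuangRao} showed that at most $2k$ elements have degree larger than $\binom{n-2}{k-2}$, and at most $k+1$ if $k$ and $n/k$ are sufficiently large.

\paragraph{The vector space case.}
Let $h_q(n,k)$ be the maximum number of high points of an intersecting family, and write $[a]=\gb{a}{1}$.
Ma and Li~\cite{MaLi} proved
\[
	[k+1]\;\leq\; h_q(n,k)\;\leq\;[k]^2-1\qquad\text{for }n\geq 2k+1\text{.}
\]
The lower bound comes from the Hilton--Milner family of~\cite{HM}.
They showed that it is the true value for fixed $q$, sufficiently large $k$ and $n>3k$, and they posed two problems.
Question~6.1 in~\cite{MaLi} asks whether $h_q(n,k)=[k+1]$ holds for all $n\geq 2k+1$, or at least in some range $n\geq 2k+M_q$.
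Question~6.2 asks for the smallest threshold $M_q$ which works for all large $k$, if there is one.

\subsection{Results and methods}

Let $k\geq 3$ and $n\geq\max(2k+1,54)$, and let $q$ be any prime power.
For $2\leq i\leq[n]$, let $w$ be the smallest integer with $w\geq 3$ and $[w]\geq i$.
Our main result (Theorem~\ref{thm:main}) is
\[
	\max_{\cF}\, d_i(\cF)=\gb{n-2}{k-2}+q^{k-1}\gb{n-w}{k-w+1}\text{,}
\]
where $\cF$ runs over the intersecting families.
The second summand vanishes for $i>[k+1]$, and hence $h_q(n,k)=[k+1]$.

Together with two small examples, this answers both questions.
The smallest threshold is $M_q=1$ for every $q$.
The equality $h_q(n,k)=[k+1]$ does not hold for all $n\geq 2k+1$, since it fails at $(n,k)=(7,3)$, but only finitely many pairs $(n,k)$ can be exceptional.
We do not determine the complete list of exceptional pairs.

The proof shows that two high points force a line which lies in many members of $\cF$, and that such lines control all high points.
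Near $n=2k$, the first step is carried out by eigenvalues.
The use of the ratio bound for cross-intersecting families is standard, see for example~\cite{SudaTanaka}.
The second tool is a fourth moment estimate, by which a small family with a large component in the first non-trivial eigenspace is dense through a point or inside a hyperplane.
This phenomenon goes back to Dinur, Khot, Kindler, Minzer and Safra~\cite{DKKMS}, and far more general versions are found in~\cite{KMS,EKL}.
Such estimates have been combined with the ratio bound for families of linear maps in~\cite{EKL2}.
We include a short proof of the version needed here, with explicit dependence on $q$.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes the notation and recalls the spectrum of the $q$-Kneser graph.
Section~\ref{sec:weights} contains the fourth moment estimate.
It leads to a stability result for cross-intersecting families, Theorem~\ref{thm:stability} in Section~\ref{sec:cross}.
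In Section~\ref{sec:heavy}, the position of the high points is described (Theorem~\ref{thm:structure}).
The maximum degrees and the extremal families are derived in Section~\ref{sec:degrees}.
Section~\ref{sec:examples} gives the examples which delimit the range.

\section{Preliminaries}\label{sec:prelim}

\subsection{Gaussian binomial coefficients}

Throughout, $q$ is a prime power and $[a]=\frac{q^a-1}{q-1}$.
The number of $b$-subspaces of an $a$-dimensional $\F_q$-vector space is $\gb{a}{b}$, which is $0$ for $b<0$.
We will often use
\begin{equation}\label{eq:ratio}
	\frac{[a]}{[b]}\leq q^{a-b}\qquad\text{for }0\leq a\leq b,\ b\geq 1\text{.}
\end{equation}

\subsection{Families of subspaces}

Let $U$ be an $\F_q$-vector space of dimension $N$, and let $\gb{U}{r}$ be the set of its $r$-subspaces.
The \emph{density} of $\cA\subseteq\gb{U}{r}$ is $\mu(\cA)=\#\cA/\gb{N}{r}$.
Two subspaces \emph{meet} if their intersection is non-zero.
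Two families are \emph{cross-intersecting} if each member of the first meets each member of the second.

Real functions on $\gb{U}{r}$ carry the inner product $\langle f,g\rangle=\E[f(K)g(K)]$, where $K\in\gb{U}{r}$ is uniformly random.
For a point $X$ and a hyperplane $H$ we have
\begin{equation}\label{eq:prob}
	\Pr(X\leq K)=\frac{[r]}{[N]}\qquad\text{and}\qquad\Pr(K\leq H)=\frac{[N-r]}{[N]}\text{.}
\end{equation}

\subsection{The $q$-Kneser graph}

Let $1\leq r\leq N/2$ and $s=N-r$.
For a function $f$ on $\gb{U}{r}$, let $(Tf)(K)$ be the average of $f$ over the $r$-subspaces not meeting $K$.
The following is due to Delsarte~\cite{Delsarte}, see also~\cite{FranklWilson} and~\cite[Ch.~9]{GodsilMeagher}.

\begin{fact}\label{fact:spectrum}
The space of real functions on $\gb{U}{r}$ has an orthogonal decomposition $V_0\perp V_1\perp\ldots\perp V_r$, where $V_0$ consists of the constants and $V_0\perp V_1$ is spanned by the characteristic functions of the point-pencils.
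The operator $T$ acts on $V_j$ as the scalar
\[
	\lambda_j=(-1)^j\,q^{\binom{j}{2}-rj}\,\gb{s-j}{r-j}\Big/\gb{s}{r}\text{.}
\]
\end{fact}

The component of $f$ in $V_j$ will be denoted by $f_j$.
For $0\leq j<r$, inequality~\eqref{eq:ratio} gives $|\lambda_{j+1}/\lambda_j|=q^{j-r}[r-j]/[s-j]\leq q^{j-s}<1$.
Hence
\begin{equation}\label{eq:lambda}
	|\lambda_1|=\frac{[r]}{q^r[s]}\leq q^{-s}\qquad\text{and}\qquad|\lambda_j|\leq q^{1-2s}\quad\text{for }j\geq 2\text{.}
\end{equation}
If $a$ and $b$ are the characteristic functions of cross-intersecting families in $\gb{U}{r}$ with densities $\alpha$ and $\beta$, then $\langle a,Tb\rangle=0$.
In other words,
\begin{equation}\label{eq:cross}
	\alpha\beta=-\sum_{j=1}^r\lambda_j\langle a_j,b_j\rangle\text{.}
\end{equation}

\begin{lemma}\label{lem:ratio}
Let $1\leq r'\leq r\leq N/2$, and let $\cA\subseteq\gb{U}{r'}$ and $\cB\subseteq\gb{U}{r}$ be cross-intersecting.
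\begin{enumerate}[(a)]
	\item\label{lem:ratio:prod} We have $\mu(\cA)\mu(\cB)\leq q^{-2(N-r)}$.
	\item\label{lem:ratio:min} If $r'=r$, then $\min(\mu(\cA),\mu(\cB))\leq[r]/[N]$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $r'=r$, $\alpha=\mu(\cA)$ and $\beta=\mu(\cB)$.
By~\eqref{eq:cross} and the Cauchy--Schwarz inequality, $\alpha\beta\leq\lambda_1^2(1-\alpha)(1-\beta)$.
This gives~\ref{lem:ratio:prod}.
It also shows that $\alpha$ and $\beta$ cannot both exceed $|\lambda_1|/(1+|\lambda_1|)=[r]/[N]$.

For $r'<r$, replace $\cA$ by the family of all $r$-subspaces containing a member of $\cA$.
The families remain cross-intersecting.
The density does not decrease, since both members of a uniformly random incident pair of an $r'$-subspace and an $r$-subspace are uniformly distributed.
\end{proof}

\section{Weights of points and hyperplanes}\label{sec:weights}

In this section, let $2\leq r\leq N/2$ and $s=N-r$.
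We fix a non-empty family $\cA\subseteq\gb{U}{r}$ with density $\alpha$ and characteristic function $a$.
For a point $X$ and a hyperplane $H$, let
\[
	\alpha_X=\Pr(K\in\cA\mid X\leq K)\qquad\text{and}\qquad\alpha_H=\Pr(K\in\cA\mid K\leq H)\text{.}
\]
Let $\varepsilon$ be the largest of all these numbers.
Since $\alpha$ is the average of the $\alpha_X$, we have $\alpha\leq\varepsilon$.

The \emph{weight} of a point $X$ is $u(X)=\alpha_X-\alpha$.
The weights sum to zero and satisfy $|u(X)|\leq\varepsilon$.
We also regard $u$ as a function on $U$ by setting $u(v)=u(\langle v\rangle)$ for $v\neq 0$ and $u(0)=0$.
Finally, we define
\[
	g(K)=\sum_{X\leq K}u(X)\qquad\text{and}\qquad\sigma^2=\frac{[r]}{[N]}\sum_X u(X)^2\text{,}
\]
where $X$ runs over points.

\begin{lemma}\label{lem:weights}
\leavevmode
\begin{enumerate}[(a)]
	\item\label{lem:weights:point} We have $\langle a,g\rangle=\sigma^2$ and $(1-q^{-s})\|a_1\|^2\leq\sigma^2\leq\alpha$.
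	\item\label{lem:weights:hyp} The average of $u$ over the vectors of a hyperplane $H$ is $(1-q^{-s})(\alpha_H-\alpha)/[r]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~\ref{lem:weights:point}:
By~\eqref{eq:prob}, $\langle a,g\rangle=\frac{[r]}{[N]}\sum_X u(X)\alpha_X=\sigma^2$.
As the weights sum to zero, $g\in V_1$, and the average of $g$ over the pencil with center $X$ is $\theta u(X)$, where
\[
	\theta=1-\frac{[r]-1}{[N]-1}=1-\frac{[r-1]}{[N-1]}\geq 1-q^{-s}\text{.}
\]
So $a-\alpha-g/\theta$ is orthogonal to all point-pencils, and therefore $a_1=g/\theta$.
It follows that $\sigma^2=\theta\langle a,a_1\rangle=\theta\|a_1\|^2$, and $\|a_1\|^2\leq\|a\|^2=\alpha$.

Part~\ref{lem:weights:hyp}:
The subspace $K\cap H$ has $[r-1]+q^{r-1}$ points if $K\leq H$, and $[r-1]$ points otherwise.
The function $a-\alpha$ has mean zero, so~\eqref{eq:prob} yields
\[
	\sum_{X\leq H}u(X)=\frac{[N]}{[r]}\,\E\Big[(a(K)-\alpha)\cdot\#\gb{K\cap H}{1}\Big]=\frac{q^{r-1}[s]}{[r]}\,(\alpha_H-\alpha)\text{.}
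\]
Multiplication by $(q-1)q^{1-N}$ gives the average over the vectors of $H$.
\end{proof}

\begin{lemma}\label{lem:fourth}
With $C=(q+1)^3/q$, we have $\E[g^4]\leq 4\varepsilon^2\sigma^2+2C\sigma^4$.
\end{lemma}

\begin{proof}
Let $\varphi:\F_q^r\to U$ be a uniformly random linear map.
For a point $Y=\langle y\rangle$ of $\F_q^r$ put $\xi_Y=u(\varphi(y))$, and let $G=\sum_Y\xi_Y$.
Then $\E[\xi_Y]=0$ and $\E[\xi_Y^2]\leq\sigma^2/[r]$.
The map $\varphi$ fails to be injective with probability at most $[r]q^{-N}\leq\frac12$.
Conditioned on injectivity, its image $K$ is uniform in $\gb{U}{r}$ and $G=g(K)$.
Hence
\[
	\E[g^4]\leq 2\,\E[G^4]=2\sum_{(Y_1,\ldots,Y_4)}\E[\xi_{Y_1}\xi_{Y_2}\xi_{Y_3}\xi_{Y_4}]\text{.}
\]
If some $Y_i$ is not in the span of the other three points, then $\xi_{Y_i}$ is independent of the other three factors and the summand vanishes.
We sort the remaining tuples by the dimension of their span.

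\emph{Dimension $1$.}
These tuples contribute $\sum_Y\E[\xi_Y^4]\leq\varepsilon^2\sigma^2$.

\emph{Dimension $2$.}
No point occurs three times, so the tuple can be split into two pairs of distinct points.
The variables belonging to distinct points are independent.
By the Cauchy--Schwarz inequality, the summand is at most $\sigma^4/[r]^2$.
There are at most $\gb{r}{2}(q+1)^4\leq C[r]^2$ such tuples, so they contribute at most $C\sigma^4$.

\emph{Dimension $3$.}
Here the points have generators $y_1,y_2,y_3,y_1+y_2+y_3$ with $y_1,y_2,y_3$ linearly independent.
There are at most $(q-1)^2[r]^3$ such tuples.
For an additive character $\chi$ of $U$ let $\hat u(\chi)=q^{-N}\sum_v u(v)\overline{\chi(v)}$, which is real since $u$ is even.
Each summand equals
\[
	\E_{v_1,v_2,v_3\in U}\big[u(v_1)u(v_2)u(v_3)u(v_1+v_2+v_3)\big]=\sum_\chi\hat u(\chi)^4\text{.}
\]
The coefficient of the trivial character is zero.
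A non-trivial character $\chi$ is trivial on a unique hyperplane $H$.
As $u$ is invariant under non-zero scalars, the $q-1$ non-trivial characters which are trivial on $H$ have the same coefficient.
The sum of these coefficients is the average of $u$ over $H$.
So Lemma~\ref{lem:weights}\ref{lem:weights:hyp} gives $|\hat u(\chi)|\leq\varepsilon/((q-1)[r])$.
By Parseval's identity, $\sum_\chi\hat u(\chi)^2\leq\sigma^2/[r]$.
Hence these tuples contribute at most $\varepsilon^2\sigma^2$.
\end{proof}

\begin{corollary}\label{cor:level}
We have
\[
	\Big((1-q^{-s})\,\frac{\|a_1\|^2}{\alpha}\Big)^3\leq 4\varepsilon^2+2C\alpha\text{.}
\]
\end{corollary}

\begin{proof}
By H\"older's inequality, $\sigma^2=\langle a,g\rangle\leq\alpha^{3/4}\,\E[g^4]^{1/4}$.
Lemma~\ref{lem:fourth} and $\sigma^2\leq\alpha$ now give $\sigma^6\leq\alpha^3(4\varepsilon^2+2C\alpha)$.
The claim follows from Lemma~\ref{lem:weights}\ref{lem:weights:point}.
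\end{proof}

\section{Cross-intersecting families}\label{sec:cross}

A point-pencil in $\gb{U}{r}$ has density about $q^{-s}$.
The next theorem applies to cross-intersecting families whose densities may be smaller than this by a factor of $3q$.

\begin{theorem}\label{thm:stability}
Let $r\geq 2$, $N\geq 2r+1$ and $s=N-r$, and assume that $q^{s-9}\geq 2^{18}$.
Let $\cA,\cB\subseteq\gb{U}{r}$ be cross-intersecting families, both of density at least $\frac13q^{-s-1}$.
Then there is a point $X$ such that
\[
	\mu(\{K\in\cB\mid X\not\leq K\})\leq 200\,q^{5-2s}\text{.}
\]
\end{theorem}

\begin{proof}
We use the notation of Section~\ref{sec:weights} for $\cA$, and we put $\beta=\mu(\cB)$ and $\gamma=\|a_1\|^2/\alpha$.
By~\eqref{eq:lambda} and~\eqref{eq:cross},
\[
	\sqrt{\alpha\beta}\leq q^{-s}\sqrt{\gamma}+q^{1-2s}\text{.}
\]
Hence $\sqrt\gamma\geq\frac1{3q}-q^{1-s}\geq\frac1{4q}$, and so $(1-q^{-s})\gamma\geq\frac1{17q^2}$.
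Lemma~\ref{lem:ratio}\ref{lem:ratio:prod} gives $\alpha\leq q^{-2s}/\beta\leq 3q^{1-s}$.
Since $C\leq\frac{27}{8}q^2$, this implies $2C\alpha\leq 21q^{3-s}\leq 21\cdot 2^{-18}q^{-6}$.
By Corollary~\ref{cor:level},
\[
	4\varepsilon^2\geq\big(17^{-3}-21\cdot2^{-18}\big)q^{-6}>10^{-4}q^{-6}\text{,}\qquad\text{so}\qquad\varepsilon>\frac{1}{200q^3}\text{.}
\]

Suppose that $\varepsilon=\alpha_H$ for a hyperplane $H$.
Let $\cA'$ be the family of the members of $\cA$ contained in $H$, and let $\cB'$ be the family of all $r$-subspaces of $H$ which meet every member of $\cA'$.
Choose $K\in\gb{U}{r}$ uniformly, and then choose $L$ uniformly among the $r$-subspaces of $H$ containing $K\cap H$.
By symmetry, $L$ is uniform in $\gb{H}{r}$, and $K\in\cB$ implies $L\in\cB'$.
So $\cB'$ has density at least $\beta$ in $\gb{H}{r}$.
As $\dim H\geq 2r$, Lemma~\ref{lem:ratio}\ref{lem:ratio:prod} applies in $H$ and gives $\varepsilon\beta\leq q^{2-2s}$.
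Thus $\varepsilon\leq 3q^{3-s}\leq 3\cdot2^{-18}q^{-6}$, a contradiction.

Therefore $\varepsilon=\alpha_X$ for a point $X$.
Let $\cB_0=\{K\in\cB\mid X\not\leq K\}$.
In $U/X$, the members of $\cA$ through $X$ give a family of $(r-1)$-subspaces of density $\varepsilon$.
The map $K\mapsto(K+X)/X$ from the $r$-subspaces not containing $X$ onto $\gb{U/X}{r}$ has fibers of equal size, so the image of $\cB_0$ has density at least $\mu(\cB_0)$.
A member of $\cA$ and a member of $\cB_0$ share a point different from $X$, so the two families in $U/X$ are cross-intersecting.
Now Lemma~\ref{lem:ratio}\ref{lem:ratio:prod} gives $\varepsilon\,\mu(\cB_0)\leq q^{2-2s}$, which proves the claim.
\end{proof}

An intersecting family gives rise to cross-intersecting families in the following way.

\begin{lemma}\label{lem:project}
Let $V$ be of dimension $n$ and let $\cF\subseteq\gb{V}{k}$ be intersecting, where $n\geq 2k$.
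For subspaces $S,S'$ of dimension less than $k$ with $S\cap S'=0$, put
\[
	\cF(S,S')=\{K\in\cF\mid S\leq K\text{ and }K\cap S'=0\}\text{,}
\]
and let $\bar\cF(S,S')$ be its image in $V/(S+S')$.
Then $\bar\cF(S,S')$ consists of subspaces of dimension $k-\dim S$, and $\bar\cF(S,S')$ and $\bar\cF(S',S)$ are cross-intersecting.
If a subfamily of $\cF(S,S')$ has an image of density $\beta$, then its size is at most $\beta\gb{n-\dim S}{k-\dim S}$.
\end{lemma}

\begin{proof}
Let $Z=S+S'$.
By the modular law, $K\cap Z=S$ for $K\in\cF(S,S')$, and $K'\cap Z=S'$ for $K'\in\cF(S',S)$.
So the non-zero subspace $K\cap K'$ does not meet $Z$, and its image is a non-zero subspace of the images of $K$ and $K'$.
For the last statement, note that the projection maps the set of all $k$-subspaces $K$ with $K\cap Z=S$ onto $\gb{V/Z}{k-\dim S}$ with fibers of equal size.
This set has at most $\gb{n-\dim S}{k-\dim S}$ elements.
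\end{proof}

\section{Heavy lines}\label{sec:heavy}

In this section, let $V$ be of dimension $n$ and let $\cF\subseteq\gb{V}{k}$ be intersecting.
We put $m=n-k$ and assume that
\begin{equation}\label{eq:range}
	k\geq 3\text{,}\qquad n\geq 2k+1\qquad\text{and}\qquad q^{m-10}\geq 2^{18}\text{.}
\end{equation}
The last condition holds for all $q$ if $m\geq 28$, and in particular if $n\geq\max(2k+1,54)$.

For a subspace $S$, let $d(S)$ be the number of members of $\cF$ containing $S$.
We abbreviate $c=\gb{n-2}{k-2}$.
So $d(L)\leq c$ for every line $L$, and a point $P$ is high if $d(P)>c$.
We note that
\begin{equation}\label{eq:sizes}
	\gb{n-1}{k-1}=\frac{[n-1]}{[k-1]}\,c<\frac43\,q^m c
	\qquad\text{and}\qquad
	\gb{n-3}{k-3}=\frac{[k-2]}{[n-2]}\,c\leq q^{-m}c\text{.}
\end{equation}

\begin{definition}
A line $L$ is called \emph{heavy} if $d(L)\geq\frac{c}{4q}$.
\end{definition}

\begin{lemma}\label{lem:exists}
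If there are two distinct high points, then there is a heavy line.
\end{lemma}

\begin{proof}
Let $P\neq P'$ be high.
If $d(P+P')\geq c/2$, then the line $P+P'$ is heavy.
Otherwise, $\cF(P,P')$ and $\cF(P',P)$ both have more than $c/2$ members.
By Lemma~\ref{lem:project} and~\eqref{eq:sizes}, their images in $U=V/(P+P')$ are cross-intersecting families of $(k-1)$-subspaces of density larger than $\frac38q^{-m}$.

We apply Theorem~\ref{thm:stability} with $N=n-2$, $r=k-1$, $s=m-1$ and $\cB=\bar\cF(P',P)$.
It provides a point $X=E/(P+P')$, where $E$ is a plane of $V$.
By Lemma~\ref{lem:project}, the number of members of $\cF(P',P)$ whose image does not contain $X$ is at most
\[
	200\,q^{7-2m}\cdot\tfrac43\,q^mc<\tfrac{c}{4}\text{.}
\]
So more than $c/4$ members $K\in\cF(P',P)$ satisfy $E\leq K+P$.
For each of them, $K\cap E$ is one of the $q$ lines of $E$ which contain $P'$ but not $P$.
One of these lines is heavy.
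\end{proof}

\begin{lemma}\label{lem:heavy}
Let $L$ be a heavy line.
\begin{enumerate}[(a)]
	\item\label{lem:heavy:meet} Every heavy line meets $L$.
	\item\label{lem:heavy:point} For every point $P\not\leq L$, fewer than $c/4$ members of $\cF$ contain $P$ and do not meet $L$.
	\item\label{lem:heavy:cover} Every high point lies on a heavy line.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ be a point or a line not meeting $L$.
A $k$-subspace through $L$ which meets $S$ contains one of at most $q+1$ planes $L+Y$, where $Y$ is a point of $S$.
By Lemma~\ref{lem:project} and~\eqref{eq:sizes},
\begin{equation}\label{eq:heavy}
	\mu(\bar\cF(L,S))\geq\frac1{4q}-(q+1)q^{-m}\geq\frac1{8q}\text{.}
\end{equation}

Part~\ref{lem:heavy:meet}:
Suppose that the heavy line $L'$ does not meet $L$.
Then $\bar\cF(L,L')$ and $\bar\cF(L',L)$ are cross-intersecting families of $(k-2)$-subspaces in a space of dimension $n-4$.
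By~\eqref{eq:heavy} and Lemma~\ref{lem:ratio}\ref{lem:ratio:prod}, $(8q)^{-2}\leq q^{4-2m}$.
This contradicts~\eqref{eq:range}.

Part~\ref{lem:heavy:point}:
The families $\bar\cF(L,P)$ and $\bar\cF(P,L)$ consist of subspaces of dimension $k-2$ and $k-1$ in a space of dimension $n-3\geq 2(k-1)$.
By~\eqref{eq:heavy} and Lemma~\ref{lem:ratio}\ref{lem:ratio:prod}, $\mu(\bar\cF(P,L))\leq 8q^{5-2m}$.
Hence $\#\cF(P,L)<\frac{32}{3}q^{5-m}c<c/4$.

Part~\ref{lem:heavy:cover}:
Let $P$ be a high point not on $L$.
By~\ref{lem:heavy:point}, more than $3c/4$ members of $\cF$ contain one of the $q+1$ lines joining $P$ to a point of $L$.
Since $\frac{3}{4(q+1)}\geq\frac1{4q}$, one of these lines is heavy.
\end{proof}

\begin{lemma}\label{lem:transversal}
A line $L$ with $d(L)>c/2$ meets every member of $\cF$.
\end{lemma}

\begin{proof}
Suppose that $K\in\cF$ does not meet $L$.
Every member of $\cF$ through $L$ meets $K$, and so it contains one of the $[k]$ planes $L+Y$, where $Y$ is a point of $K$.
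By~\eqref{eq:sizes} and $m\geq k+1$, we get $d(L)\leq[k]q^{-m}c<\frac{c}{q(q-1)}\leq\frac c2$.
\end{proof}

\begin{theorem}\label{thm:structure}
Assume that no plane contains all high points.
Then there is a point $O$ with the following property.
For every $K\in\cF$ with $O\not\leq K$, all high points are contained in $O+K$.
Moreover, at least one such $K$ exists.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:exists}, there is a heavy line.
By Lemma~\ref{lem:heavy}, the heavy lines meet pairwise and cover all high points.
Lines which meet pairwise lie in a common plane or pass through a common point.
The first case is excluded by the assumption.
So there are at least two heavy lines, and all heavy lines pass through a point $O$.

Let $P\neq O$ be a high point, and choose a heavy line $L\neq O+P$.
Then $P\not\leq L$.
By Lemma~\ref{lem:heavy}\ref{lem:heavy:point}, more than $3c/4$ members of $\cF$ contain a line joining $P$ to a point of $L$.
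Apart from $O+P$, there are $q$ such lines.
They do not pass through $O$ and hence are not heavy.
Therefore
\[
	d(O+P)>\frac{3c}{4}-q\cdot\frac{c}{4q}=\frac c2\text{.}
\]
Now let $K\in\cF$ with $O\not\leq K$.
By Lemma~\ref{lem:transversal}, $K$ contains a point of the line $O+P$, and this point is different from $O$.
So $P\leq O+K$.
Finally, $d(P)>c\geq d(O+P)$ shows that some member of $\cF$ does not contain $O$.
\end{proof}

\section{The largest degrees}\label{sec:degrees}

In this section, $V$ is again of dimension $n\geq 2k+1$, where $k\geq 3$.
For $3\leq w\leq n$, we define
\[
	D_w=\gb{n-2}{k-2}+q^{k-1}\gb{n-w}{k-w+1}\text{.}
\]
Then $D_w>c$ for $w\leq k+1$ and $D_w=c$ for $w\geq k+2$.

\begin{definition}
Let $O$ be a point and $W\geq O$ a subspace of dimension $w\in\{3,\ldots,k+1\}$.
We define
\begin{align*}
	\cH(O,W)={}&\Big\{K\in\gb{V}{k}\;\Big|\;O\leq K\text{ and }\dim(K\cap W)\geq 2\Big\}\\
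	&\cup\Big\{K\in\gb{V}{k}\;\Big|\;O\not\leq K\text{ and }W\leq O+K\Big\}\text{.}
\end{align*}
The members of the two sets will be called members of the \emph{first} and of the \emph{second kind}.
\end{definition}

For $w=k+1$, this is the Hilton--Milner family of~\cite{HM}.
For $w=3$, it is the family of all $k$-subspaces containing a line of the plane $W$.

\begin{lemma}\label{lem:extremal}
The family $\cH(O,W)$ is intersecting.
Every point $P\leq W$ with $P\neq O$ lies in exactly $D_w-c$ members of the second kind and has degree $D_w$.
The degree of $O$ is at least $D_w$.
\end{lemma}

\begin{proof}
The members of the second kind are the $k$-subspaces which intersect $W$ in a hyperplane of $W$ not containing $O$.
Since $w\geq 3$, every member of $\cH(O,W)$ contains a line of $W$, and this line meets every hyperplane of $W$.
Any two members of the first kind share $O$.
So the family is intersecting.

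Let $P\leq W$ with $P\neq O$.
The members of the first kind through $P$ are the $c$ subspaces through $O+P$.
A member $K$ of the second kind through $P$ is obtained by choosing the $(k+1)$-subspace $O+K\geq W$, and then a hyperplane of it which contains $P$ but not $O$.
There are $\gb{n-w}{k+1-w}q^{k-1}=D_w-c$ choices.

Finally, take a linear automorphism of $V$ which fixes $W$ and swaps $O$ and $P$.
It maps every member through $P$ to a $k$-subspace through $O$ containing a line of $W$, that is, to a member of the first kind.
So the degree of $O$ is at least that of $P$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $k\geq 3$, $n\geq 2k+1$ and $q^{n-k-10}\geq 2^{18}$.
Let $2\leq i\leq[n]$, and let $w$ be the smallest integer with $w\geq 3$ and $[w]\geq i$.
\begin{enumerate}[(a)]
	\item\label{thm:main:value} The maximum of $d_i(\cF)$ over all intersecting families $\cF\subseteq\gb{V}{k}$ is $D_w$.
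	\item\label{thm:main:equality} If $4\leq w\leq k+1$, then every intersecting family $\cF$ with $d_i(\cF)=D_w$ is contained in a family $\cH(O,W)$ with $\dim W=w$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $w\leq k+1$, Lemma~\ref{lem:extremal} gives a family with $[w]\geq i$ points of degree at least $D_w$.
For $w\geq k+2$, a point-pencil has $d_i=c=D_w$.
It remains to prove the upper bound and~\ref{thm:main:equality}.
Let $\cF$ be intersecting.

Let $w=3$, and let $P\neq P'$ be any two points.
By Lemma~\ref{lem:project} and Lemma~\ref{lem:ratio}\ref{lem:ratio:min}, one of the families $\bar\cF(P,P')$ and $\bar\cF(P',P)$ has at most $\frac{[k-1]}{[n-2]}\gb{n-2}{k-1}=\gb{n-3}{k-2}$ members, say the first one.
Each of its members is the image of exactly $q^{k-1}$ $k$-subspaces which contain $P$ but not $P'$.
So
\[
	d(P)=d(P+P')+\#\cF(P,P')\leq c+q^{k-1}\gb{n-3}{k-2}=D_3\text{.}
\]
Hence $d_i(\cF)\leq d_2(\cF)\leq D_3$.

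Now let $w\geq 4$.
We may assume that $d_i(\cF)>c$.
Then there are more than $[w-1]\geq[3]$ high points, so they span a subspace of dimension at least $w$.
Let $O$ be the point given by Theorem~\ref{thm:structure}, and let $W_0$ be the span of $O$ and the high points.
Every $K\in\cF$ with $O\not\leq K$ satisfies $W_0\leq O+K$.
As such a $K$ exists, $w\leq\dim W_0\leq k+1$.

Choose a point $P\neq O$ with $d(P)\geq d_i(\cF)$, and a $w$-subspace $W$ with $O+P\leq W\leq W_0$.
Every member of $\cF$ not containing $O$ is a member of the second kind of $\cH(O,W)$.
By Lemma~\ref{lem:extremal},
\[
	d_i(\cF)\leq d(P)\leq c+(D_w-c)=D_w\text{.}
\]
This proves~\ref{thm:main:value}.

In the case of equality, $\cF$ contains all members of the second kind through $P$.
Suppose that some $K'\in\cF$ is not in $\cH(O,W)$.
Then $K'\cap W=O$.
Let $Y$ be a complement of $O$ in $W$ containing $P$.
Since $Y\cap K'=0$ and $n\geq 2k$, we can extend $Y$ to a $k$-subspace $K$ with $K\cap K'=0$.
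Then $K$ is a member of the second kind through $P$, so $K\in\cF$.
This contradicts the assumption that $\cF$ is intersecting.
\end{proof}

\begin{corollary}\label{cor:high}
Let $k\geq 3$ and $n\geq\max(2k+1,54)$.
Then $h_q(n,k)=[k+1]$ for every prime power $q$.
Every intersecting family with $[k+1]$ high points is contained in a Hilton--Milner family.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $i=[k+1]+1$ and with $i=[k+1]$ to get the value of $h_q(n,k)$.
Now let $\cF$ have $[k+1]$ high points.
By Theorem~\ref{thm:structure}, they are the points of a $(k+1)$-subspace $W\geq O$, all members of $\cF$ not containing $O$ lie in $W$, and there is such a member $K$.
Every member through $O$ meets $K$ and therefore contains a line of $W$.
So $\cF\subseteq\cH(O,W)$.
\end{proof}

\begin{remark}
The case $k=2$ is elementary.
An intersecting family of lines is concurrent or coplanar, so the formula of Theorem~\ref{thm:main}\ref{thm:main:value} and the equality $h_q(n,2)=[3]$ hold for all $n\geq 4$.
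\end{remark}

\section{Two examples}\label{sec:examples}

We finally show that neither lower bound on $n$ in Corollary~\ref{cor:high} can be dropped.
Let $Z$ be a $(2k-1)$-subspace of $V$ and $\cF=\gb{Z}{k}$.
This family is intersecting, and each of the $[2k-1]$ points of $Z$ has degree $\gb{2k-2}{k-1}$.

\begin{example}\label{ex:2k}
Let $n=2k$ and $k\geq 3$.
Then $c=\gb{2k-2}{k-2}<\gb{2k-2}{k-1}$, so all points of $Z$ are high and
\[
	h_q(2k,k)\geq[2k-1]>[k+1]\text{.}
\]
Together with Corollary~\ref{cor:high}, this shows that the smallest threshold in~\cite[Question~6.2]{MaLi} is $M_q=1$ for every $q$.
It is valid for all $k\geq 27$.
\end{example}

\begin{example}\label{ex:73}
Let $n=7$ and $k=3$.
The points of $Z$ have degree
\[
	\gb{4}{2}=q^4+q^3+2q^2+q+1\text{,}\qquad\text{whereas}\qquad c=[5]=q^4+q^3+q^2+q+1\text{.}
\]
Hence $h_q(7,3)\geq[5]>[4]$ for every $q$, and the equality in~\cite[Question~6.1]{MaLi} does not extend to all $n\geq 2k+1$.
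\end{example}

By Theorem~\ref{thm:main}, any further exceptional pair with $n\geq 2k+1$ satisfies $n-k\leq 27$, and $n-k\leq 10$ if $q\geq 2^{18}$.
We do not know whether such a pair exists.

\end{document}
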